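# Sharp rates for distributed Gaussian mean testing with interaction, few shared bits and unequal machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szabó, Vuursteen and van Zanten found the minimax rate for detecting a Gaussian mean when identical machines each send one simultaneous message. We prove that their public-coin lower bound holds for all interactive protocols, and we find its sharp dependence on the error probability. We also determine the minimax rate for arbitrary local sample sizes and bit budgets, both for interactive protocols and for simultaneous protocols with any number of shared random bits. With unequal budgets, interaction can improve the rate by a polynomial factor.

## 1. Problem and results

Machine $j\in[m]$ observes $X_j\sim N(f,n_j^{-1}I_d)$, independently of the other machines, where $n_j>0$. It has private randomness and may send $B_j\ge1$ bits. Put
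$$b_j=B_j\wedge d,\qquad N=\sum_j n_j,\qquad D=d\sum_j n_j^2 .$$
We consider three classes of protocols.

* $\mathsf{Sim}_s$: the machines send simultaneous messages. They share a seed $U$ of $s$ uniform bits. For $s=\infty$ the seed is arbitrary.
* $\mathsf{Seq}$: each machine speaks once, in an order fixed by the protocol, and sees the earlier messages. There is no shared seed.
* $\mathsf{BB}$: the machines share an arbitrary seed $U$ and write bits on a public blackboard in any number of rounds. The seed and the board determine who writes next and when to stop. Machine $j$ writes at most $B_j$ bits.

The class $\mathsf{BB}$ contains the other two. Seeds are independent of the data. The transcript $Y$ consists of $U$ and all messages. The risk of a test $\phi(Y)\in\{0,1\}$ is
$$P_0(\phi=1)+\sup_{|f|\ge\rho}P_f(\phi=0),$$
where $|\cdot|$ is the Euclidean norm. Let $\rho_\alpha(\mathcal C)$ be the infimum of those $\rho$ for which some protocol in $\mathcal C$ has risk at most $\alpha$. We call the machines *identical* if $n_j=n/m$ and $B_j=B$ for all $j$, and then write $b=B\wedge d$.

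### Previous results

For identical machines and fixed $\alpha$, the main theorem of Szabó, Vuursteen and van Zanten [1, Theorems 3.1–3.2], which builds on [2, 3], is
$$\rho_\alpha^2(\mathsf{Sim}_\infty)\asymp\frac1n\min\Big\{\sqrt{md},\frac d{\sqrt b}\Big\},\qquad \rho_\alpha^2(\mathsf{Sim}_0)\asymp\frac1n\min\Big\{\sqrt{md},\frac{d^{3/2}}b\Big\}.$$

Canonne and Nimitt [4] recently gave simultaneous protocols for more general settings. For $\rho\le1$, they achieve $\rho^2$ of the following orders, and they also combine the three.

* With $n_j=1$, equal budgets and $s$ shared bits: $\frac d{mb}\sqrt{b\vee (d/2^{\Theta(s)})}$. Their proof has $2^{\lfloor s/28\rfloor}$.
* With equal budgets, enough shared bits and restrictions on the $n_j$: $dm/(\sqrt b\sum_{i\ne j}\sqrt{n_in_j})$.
* With $n_j=1$ and enough shared bits: $d\sqrt{\max_j b_j}/\sum_jb_j$.

These are upper bounds only. Sharp interactive lower bounds are known for related problems, including mean estimation [5], two-party correlation estimation [6] and sequential testing of discrete distributions [7]. I know of none for the present problem.

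### New results

Define
$$V_{\rm int}=D+\sum_{i,j}n_in_j\max\{b_i,b_j\},\qquad V_s=D+\sum_{i,j}n_in_j\min\Big\{b_i,\;b_j,\;\frac{2^sb_ib_j}d\Big\}.$$

**Theorem 1.** For all $\alpha\in(0,1)$, all $d,m,(n_j),(B_j)$ and all $s\in\{0,1,\dots,\infty\}$,
$$(1-\alpha)\frac d{\sqrt{V_{\rm int}}}\le\rho_\alpha^2(\mathsf{BB})\le\rho_\alpha^2(\mathsf{Seq})\le C_\alpha\frac d{\sqrt{V_{\rm int}}},$$
$$\frac{1-\alpha}3\,\frac d{\sqrt{V_s}}\le\rho_\alpha^2(\mathsf{Sim}_s)\le C_\alpha\frac d{\sqrt{V_s}},$$
where $C_\alpha$ depends only on $\alpha$. For identical machines, the first lower bound remains true if the individual budgets are replaced by a bound $mB$ on the expected total number of bits under each $P_f$.

**Theorem 2.** Let the machines be identical, let $\alpha\le1/4$, and put $\Lambda=\log(1/\alpha)$. Then, with absolute constants,
$$\rho_\alpha^2(\mathsf{BB})\asymp\rho_\alpha^2(\mathsf{Sim}_\infty)\asymp\frac1n\min\Big\{\sqrt{md\Lambda}+\Lambda,\;\; d\sqrt{\frac\Lambda b}+\frac{d\Lambda}b\Big\}.$$

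These results have the following consequences.

1. **The public-coin lower bound of [1] survives unlimited interaction.** Indeed $V_{\rm int}=V_\infty$ whenever the budgets are equal. One sequential pass also removes the private-coin penalty.
2. **With unequal budgets, interaction helps.** Take $m=d$ and $n_j=1$. Give $\lceil\sqrt d\rceil$ machines $d$ bits and the rest one bit. Then $\rho_\alpha^2(\mathsf{Sim}_\infty)\asymp1$, whereas $\rho_\alpha^2(\mathsf{Seq})\asymp d^{-1/4}$.
3. **The three problems of [4] have matching upper and lower bounds, in any combination.** The correct dependence on the seed length is $2^s$. Theorem 1 implies the three rates listed above, because $\sum_{i\ne j}\sqrt{n_in_j}\le mN$ and $b_i\wedge b_j\ge b_ib_j/\max_l b_l$.

The proofs do not use the Brascamp–Lieb-type lemma of [1]. We find a point at which the power function has a large Hessian, and we bound that Hessian using the law of total variance.

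## 2. Lower bounds in Theorem 1

### 2.1 Reduction to a variance

We use the usual comparison argument for elliptic equations.

**Lemma 3.** Let $h\in C^2(\mathbb R^d)$ and $\gamma>0$. Suppose $h\ge h(0)+\gamma$ on the sphere $|f|=\rho$. Then some $f_*$ with $|f_*|<\rho$ satisfies $h(f_*)\le h(0)+\gamma$ and $\nabla^2h(f_*)\succeq2\gamma\rho^{-2}I$.

*Proof.* The function $h(f)-\gamma|f|^2/\rho^2$ equals $h(0)$ at the centre and is at least $h(0)$ on the sphere. Its minimum over the closed ball is therefore attained at an interior point $f_*$. There its value is at most $h(0)$ and its Hessian is positive semidefinite. ∎

Under $P_f$, put $Z_j=\sqrt{n_j}(X_j-f)$ and $S=\sum_j\sqrt{n_j}Z_j\sim N(0,NI)$. Then
$$dP_{f+z}/dP_f=\exp(\langle z,S\rangle-N|z|^2/2).\tag{1}$$
Hence $g(f)=E_f\phi$ has bounded derivatives of all orders, and $\nabla^2g=E_f[\phi\,(SS^\top-NI)]$. For every orthogonal projection $\Pi$, Cauchy–Schwarz gives
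$$|\operatorname{tr}(\Pi\nabla^2g)|=|\operatorname{Cov}_f(\phi,|\Pi S|^2)|\le\tfrac12\big(\operatorname{Var}_fE_f[|\Pi S|^2\mid Y]\big)^{1/2}.\tag{2}$$

If the risk is at most $\alpha$, Lemma 3 applies to $g$ with $\gamma=1-\alpha$. So there is one point $f_*$ such that, **for every** $\Pi$,
$$4(1-\alpha)\operatorname{tr}\Pi\le\rho^2\big(\operatorname{Var}_{f_*}E_{f_*}[|\Pi S|^2\mid Y]\big)^{1/2}.\tag{3}$$

### 2.2 Blackboard protocols

Fix any $f$ and work under $P_f$. Given the seed and the data, the probability of a given board is a product $\prod_jq_j(X_j)$. Thus, given $Y$, the $Z_j$ are independent, and each has a density bounded by a multiple of the Gaussian density.

Let $\mu_j$ and $\Sigma_j\succ0$ be the mean and covariance of $Z_j$ given $Y$. Put $\ell_j=-\log\det\Sigma_j$. Let $\mathrm{kl}_j$ be the Kullback–Leibler divergence of this conditional law from $N(0,I)$. Then
$$d-\operatorname{tr}\Sigma_j\le\ell_j\le2\,\mathrm{kl}_j+d-E[|Z_j|^2\mid Y].\tag{4}$$
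The first inequality is $\log x\le x-1$. The second says that the Gaussian law maximises entropy for a given covariance.

Let $I_j=E\,\mathrm{kl}_j$ be the mutual information of $Z_j$ and $Y$. By (4),
$$E\ell_j\le2I_j,\qquad E|\mu_j|^2\le2I_j.\tag{5}$$
Moreover,
$$I_j\le\log2\cdot E[\text{number of bits written by machine }j].\tag{6}$$
To see (6), apply the chain rule bit by bit. Given a partial transcript, the machines' data and private coins are still independent across machines. So a bit written by another machine contributes zero, and a bit written by machine $j$ contributes at most $\log 2$.

The next inequality is the key step. For two machines it is an infinitesimal analogue of the symmetric strong data-processing inequality in [6].

**Proposition 4.** Almost surely,
$$\operatorname{Var}(|S|^2\mid Y)\ge2\sum_{i\ne j}n_in_j\,(d-\ell_i-\ell_j)_+.\tag{7}$$
Consequently,
$$\operatorname{Var}E[|S|^2\mid Y]\le2D+2\sum_{i\ne j}n_in_j\min\{d,\,2I_i+2I_j\}\le6V_{\rm int}.\tag{8}$$

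*Proof.* Condition on $Y$ and put $\xi_j=Z_j-\mu_j$. For suitable quadratic functions $F_j$,
$$|S|^2=\sum_jF_j(\xi_j)+2\sum_{i<j}\sqrt{n_in_j}\,\langle\xi_i,\xi_j\rangle .$$
The $\xi_j$ are independent and centred, so all summands are pairwise uncorrelated. Also $\operatorname{Var}\langle\xi_i,\xi_j\rangle=\operatorname{tr}(\Sigma_i\Sigma_j)\ge0$. Applying $x\ge1+\log x$ to the eigenvalues of $\Sigma_i^{1/2}\Sigma_j\Sigma_i^{1/2}$ gives
$$\operatorname{tr}(\Sigma_i\Sigma_j)\ge d-\ell_i-\ell_j.$$
This proves (7).

Unconditionally, $\operatorname{Var}|S|^2=2N^2d=2D+2d\sum_{i\ne j}n_in_j$. Subtract the expectation of (7) and use (5). This gives the first inequality of (8). The second follows from (6) and $4\log2<3$. ∎

Now (3) with $\Pi=I$ gives $\rho^2\ge4(1-\alpha)d/\sqrt{6V_{\rm int}}$, which implies the first lower bound.

If $n_j=n/m$ and only the expected total number of bits is bounded by $mB$, then (6) gives $\sum_{i\ne j}(2I_i+2I_j)\le3m^2B$. So (8) and the lower bound still hold.

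### 2.3 Simultaneous protocols

Let $k=\lceil d/2^s\rceil$, with $k=1$ if $s=\infty$. Put
$$\kappa_{ij}=\frac{b_ib_j}{\max\{b_i,b_j,k\}},\qquad V=D+\sum_{i,j}n_in_j\kappa_{ij}.\tag{9}$$
Then $V_s/2\le V\le V_s$.

Work under $P_{f_*}$. Given $U=u$, the pairs consisting of $Z_j$ and the $j$th message are independent, and each $\mu_j$ is centred. Let $\Xi_j^u=E[\mu_j\mu_j^\top\mid U=u]$. Conditional Jensen gives $\Xi_j^u\preceq I$. With (5) and (6) for the fixed seed, this gives $\operatorname{tr}\Xi_j^u\le2b_j$. These two bounds also appear in [1].

We have
$$E[|\Pi S|^2\mid Y]=\sum_jn_jE[|\Pi Z_j|^2\mid Y]+2\sum_{i<j}\sqrt{n_in_j}\langle\Pi\mu_i,\Pi\mu_j\rangle .$$
Given $U$, the summands are uncorrelated and the total mean is the constant $N\operatorname{tr}\Pi$. Hence
$$\operatorname{Var}E[|\Pi S|^2\mid Y]\le2D+2E\|\Pi A^U\Pi\|_F^2,\qquad A^u=\sum_jn_j\Xi_j^u.\tag{10}$$

Split $A^u=A_+^u+A_-^u$ according to whether $b_j\ge k$ or $b_j<k$. Since $\operatorname{tr}(\Xi_i^u\Xi_j^u)\le2(b_i\wedge b_j)$,
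$$\|\Pi A_+^u\Pi\|_F^2\le\|A_+^u\|_F^2\le2\sum_{b_i,b_j\ge k}n_in_j\kappa_{ij}.$$

If $k=1$, then $A_-^u=0$, and we take $\Pi=I$. Otherwise $2^sk\le2d$, and we discard the most informative directions for every seed, as in [1, 8].

Put $\tau=2\sum_{b_j<k}n_jb_j\ge\operatorname{tr}A_-^u$. Each $A_-^u$ has at most $k/4$ eigenvalues exceeding $4\tau/k$. Let $\Pi$ project onto the orthogonal complement of the corresponding eigenvectors, taken over all $2^s$ seeds. Then $\operatorname{tr}\Pi\ge d/2$, and
$$\|\Pi A_-^u\Pi\|_F^2\le\frac{4\tau^2}k=16\sum_{b_i,b_j<k}n_in_j\kappa_{ij}.$$

By the triangle and Cauchy–Schwarz inequalities, $\|\Pi A^u\Pi\|_F^2\le18\sum_{i,j}n_in_j\kappa_{ij}$. So (10) is at most $36V_s$, and (3) gives $\rho^2\ge(1-\alpha)d/(3\sqrt{V_s})$. ∎

## 3. Upper bounds in Theorem 1

Put $\varepsilon=\alpha/5$. Constants in this section depend only on $\alpha$. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density.

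### 3.1 A one-bit test

This is a weighted version of the one-bit tests in [1, 3].

**Lemma 5.** If $\rho^2\ge Cd/\sqrt D$ for a large enough $C$, then some protocol in $\mathsf{Sim}_0$ with one bit per machine has risk at most $\alpha$.

*Proof.* Let $T_j=(n_j|X_j|^2-d)/\sqrt d$ and $x_j=n_j|f|^2/\sqrt d$. By the Poisson representation of the noncentral $\chi^2$ law, $T_j$ is distributed as an independent sum $T^0+\xi$. Here $T^0$ has the null law, with mean $0$ and variance $2$. The variable $\xi\ge0$ has mean $x_j$ and variance at most $4x_j$.

Machine $j$ sends a Bernoulli$(\Phi(T_j))$ bit. Since $P(|T^0|\le2)\ge1/2$, the mean of this bit exceeds its null mean by at least
$$\frac{\varphi(3)}2E\frac{\xi}{1+\xi}\ge\frac{\varphi(3)}2\,\frac{(E\xi)^2}{E\xi+E\xi^2}\ge c_0(x_j\wedge1),\tag{11}$$
where $c_0=\varphi(3)/12$.

Put $a_j=n_j/(\sum_i n_i^2)^{1/2}$, so that $x_j\ge Ca_j$ under the alternative. Centre the bits at their null mean and sum them with weights $a_j$. The sum has variance at most $1/4$. Under the alternative its mean is at least $c_0\min\{C,1/\max_ja_j\}$. By Chebyshev's inequality, thresholding succeeds if this minimum exceeds a suitable constant $C_1$.

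Take $C>C_1$. In the remaining case some machine has $a_j\ge1/C_1$, so $x_j\ge C/C_1$. Its statistic $T_j$ has mean $x_j$ and variance at most $2+4x_j$. For large $C$, that machine can run the test alone and send the result. ∎

Let $V$ denote $V_{\rm int}$ in the sequential case and the quantity (9) in the simultaneous case. For any constant $K$, Lemma 5 covers the case $V<KD$. So we may assume
$$V\ge KD,\qquad t:=\rho^2/d=C/\sqrt V.\tag{12}$$
We choose $C$ large first and $K\ge C^2$ large afterwards. In particular, $t\,n_{\max}\le1$, where $n_{\max}=\max_jn_j$.

As in [1, 2], machines will send signs of rotated coordinates. The sign of an $N(x,1)$ variable has mean $\psi(x)=2\Phi(x)-1$. This function is odd and increasing, and
$$|\psi(x)|\le|x|,\qquad\psi(x)\ge x/2\ \text{ on }[0,1],\qquad x^2(1-\psi(x)^2)\le2x\psi(x).\tag{13}$$
For $x\ge1$, the last bound follows from $x(1-\psi^2)\le4x(1-\Phi(x))\le4\varphi(1)<1$.

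### 3.2 A small family of rotations

The next lemma is in the spirit of Kashin's theorem [9] and of domain compression [8].

**Lemma 6.** Let $1\le k\le d$, and let $p$ be a probability vector on $[d]$ with $\max_lp_l\le1/k$.

(a) For each $\eta\in(0,1)$ there is $c_\eta\in(0,1)$, depending only on $\eta$, such that a uniform random unit vector $y$ satisfies
$$P\Big(\sum_lp_l\mathbf 1\{dy_l^2\ge c_\eta\}<\tfrac12\Big)\le\eta^k.$$

(b) There are $\beta>0$ and $L\in\mathbb N$, depending only on $\varepsilon$, with the following property. For each integer $R\ge Ld/k$ there are orthogonal matrices $O_1,\dots,O_R$ such that, whenever $|f|^2\ge td$, all but at most $\varepsilon R$ indices $r$ satisfy
$$\sum_lp_l\min\{(O_rf)_l^2,\,t\}\ge\beta t.\tag{14}$$

*Proof.* (a) Write $y=G/|G|$ with $G\sim N(0,I)$. For $\delta\in(0,1)$, let $\xi_l=\mathbf 1\{|G_l|\le\delta\}$, so that $E\xi_l\le\delta$. Since $kp_l\le1$, convexity gives
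$$E\delta^{-kp_l\xi_l}\le1+\delta kp_l(\delta^{-1}-1)\le e^{kp_l}.$$
Hence $P(\sum_lp_l\xi_l\ge1/2)\le(e\sqrt\delta)^k$. Also $P(|G|^2>d/\delta)\le(\sqrt2e^{-1/(4\delta)})^d$. For small $\delta$, each bound is at most $(\eta/2)^k$. Take $c_\eta=\delta^3$.

(b) Let $F(y)=\sum_lp_l\min\{dy_l^2,1\}$. It suffices to show that, for every unit vector $x$, we have $F(O_rx)\ge\beta$ for all but $\varepsilon R$ indices.

Draw the $O_r$ independently from Haar measure. Take $\eta=e^{-4/\varepsilon}$ and $\beta=c_\eta/8$. For a fixed unit vector $x$, part (a) gives
$$P\big(\#\{r:F(O_rx)<4\beta\}>\varepsilon R/2\big)\le2^R\eta^{k\varepsilon R/2}\le e^{-Ld}.\tag{15}$$

Next consider the quadratic form $Q(x)=\frac dR\sum_{r,l}p_l(O_rx)_l^2$. Jensen's inequality, applied to $|G|^2$ given $y$, yields
$$E\exp\Big(\frac{kd}4\sum_lp_ly_l^2\Big)\le E\exp\Big(\frac k4\sum_lp_lG_l^2\Big)=\prod_l\Big(1-\frac{kp_l}2\Big)^{-1/2}\le e^{k/2}.$$
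So $P(Q(x)>14)\le e^{-3kR}\le e^{-3Ld}$ for each unit vector $x$.

Define $\delta'$ by $28\delta'^2=\varepsilon\beta/2$. The sphere has a $\frac14$-net of size at most $9^d$ and a $\delta'$-net of size at most $(3/\delta')^d$. For large $L$, a union bound gives matrices with two properties:

* $Q\le14$ on the first net, and hence $Q(x)\le28|x|^2$ for all $x$.
* The event in (15) fails at every point of the second net.

Given a unit vector $x$, choose $x'$ in the second net with $|x-x'|\le\delta'$. The average of $F(O_r(x-x'))$ over $r$ is at most $Q(x-x')\le\varepsilon\beta/2$. So $F(O_r(x-x'))>\beta$ for at most $\varepsilon R/2$ indices. Since $\sqrt F$ is even and subadditive, all but $\varepsilon R$ indices satisfy $\sqrt{F(O_rx)}\ge2\sqrt\beta-\sqrt\beta$. ∎

### 3.3 The simultaneous protocol

We may assume $s\le\lceil\log_2d\rceil$, since $k=1$ from that value on. Define $\omega\in\mathbb R^d$ by
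$$\omega_l=\sum_j\frac{n_jb_j}{b_j\vee k}\mathbf 1\{l\le b_j\vee k\}.$$
Then $|\omega|^2=\sum_{i,j}n_in_j\kappa_{ij}=V-D\ge V/2$. The sequence $\omega_l$ is nonincreasing and constant on $[k]$. Hence $p_l=\omega_l^2/|\omega|^2\le1/k$.

Apply Lemma 6(b) with $R=L2^s$. Label the matrices $O_{u,e}$, where $u$ is a seed and $e\in[L]$. For each $|f|\ge\rho$, with probability at least $1-\varepsilon$ over $U$, some $O_{U,e}$ satisfies (14).

**Assigning coordinates.** Give machine $j$ a group $e_j\in[L]$ and a set $\mathcal S_j\subseteq[b_j\vee k]$ of size $b_j$. Put
$$J_{e,l}=\{j:e_j=e,\ l\in\mathcal S_j\},\qquad w_{e,l}=\sum_{j\in J_{e,l}}n_j.$$
Under independent uniform choices, $Ew_{e,l}=\omega_l/L$ and $\sum_{e,l}\operatorname{Var}w_{e,l}\le\sum_jn_j^2b_j\le D$. We can therefore fix a deterministic assignment with
$$\sum_{e,l}(w_{e,l}-\omega_l/L)^2\le D.\tag{16}$$
In particular, $|w|^2\le(|\omega|+\sqrt D)^2\le2V$.

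**The test.** Machine $j$ sends $\sigma_{jl}=\operatorname{sign}(O_{U,e_j}X_j)_l$ for $l\in\mathcal S_j$. The statistic is
$$T=\sum_{e,l}T_{e,l},\qquad T_{e,l}=\sum_{i,j\in J_{e,l},\ i\ne j}\sqrt{n_in_j}\,\sigma_{il}\sigma_{jl}.$$

Condition on $U$. All signs are then independent. For fixed $(e,l)$, the numbers $a_j=\sqrt{n_j}E\sigma_{jl}$, $j\in J_{e,l}$, have the same sign. By (13) and $tn_{\max}\le1$,
$$\lambda_{e,l}:=ET_{e,l}\ge\frac14\Big(w_{e,l}^2-\sum_{j\in J_{e,l}}n_j^2\Big)\min\{(O_{U,e}f)_l^2,t\}\ge0.\tag{17}$$
Expanding around the means, with all sums over $J_{e,l}$, gives
$$\operatorname{Var}T_{e,l}\le2w_{e,l}^2+4\sum_in_i\Big(\sum_{j\ne i}a_j\Big)^2\le2w_{e,l}^2+4w_{e,l}(\lambda_{e,l}+w_{e,l}).$$
Thus, with $\lambda=ET$,
$$\operatorname{Var}T\le12V+6\sqrt V\lambda .$$

Under the null, $\lambda=0$. Suppose instead that $O_{U,e}$ satisfies (14). Insert the bound $w_{e,l}^2\ge\omega_l^2/(2L^2)-(w_{e,l}-\omega_l/L)^2$ into (17), sum over $l$, and use (16). For $K\ge16L^2/\beta$, this gives
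$$\lambda\ge\frac t4\Big(\frac{\beta V}{4L^2}-2D\Big)\ge\lambda_0:=\frac{C\beta\sqrt V}{32L^2}.$$
Reject when $T\ge\lambda_0/2$. For large $C$, Chebyshev's inequality bounds each conditional error by $\varepsilon$. The risk is at most $3\varepsilon$. ∎

### 3.4 The sequential protocol

One group of machines finds a direction weakly correlated with $f$, and a second group tests along it. Two-stage tests of this kind are also used under local privacy [10].

**The groups.** Let $M=\sum_jn_jb_j$, so that $N\le M\le dN$. We have $NM\le V\le D+2NM$. With (12), for $K\ge6$, this gives
$$NM\ge V/4,\qquad M\ge\sqrt V/2,\qquad N\ge\sqrt K\,n_{\max}/2.$$

For a partition $[m]=\mathcal A\cup\mathcal B$, put $M_{\mathcal A}=\sum_{j\in\mathcal A}n_jb_j$ and $N_{\mathcal B}=\sum_{j\in\mathcal B}n_j$. A uniformly random partition has $E[M_{\mathcal A}N_{\mathcal B}]\ge(NM-D)/4\ge V/16$. Fix a partition with $M_{\mathcal A}N_{\mathcal B}\ge V/16$. Since $V\ge NM$, we get $N_{\mathcal B}\ge N/16$ and $M_{\mathcal A}\ge M/16\ge\sqrt V/32$.

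**Making a seed.** Group $\mathcal A$ speaks first. Its first $s_0=\lceil\log_2(Ld)\rceil$ bits are private coin flips, which specify a uniform index $r\in[2^{s_0}]$. The group can afford this: since $s_0/\sqrt d$ is bounded, for large $K$ we have
$$s_0n_{\max}\le s_0\sqrt{V/(Kd)}\le M_{\mathcal A}/2.$$
Let $b_j'$ be the remaining budgets in $\mathcal A$, and put $M'=\sum_{j\in\mathcal A}n_jb_j'$. Then
$$M'N_{\mathcal B}\ge V/32,\qquad M'\ge\sqrt V/64.\tag{18}$$

**First stage.** Put $w_l=\sum_{j\in\mathcal A:\,b'_j\ge l}n_j\le N$. Apply Lemma 6(b) with $p_l=w_l/M'$, $k=1$ and $R=2^{s_0}$. Machine $j\in\mathcal A$ sends $\sigma_{jl}=\operatorname{sign}(O_rX_j)_l$ for $l\le b_j'$. Define
$$\zeta_l=\sum_{j\in\mathcal A:\,b_j'\ge l}\sqrt{n_j}\,\sigma_{jl},\qquad v=O_r^\top\zeta/|\zeta|.$$
If $\zeta=0$, let $v$ be a fixed unit vector.

Let $|f|\ge\rho$. With probability at least $1-\varepsilon$, the index $r$ satisfies (14). Condition on such an $r$, and put $\theta=O_rf$. By (13), (14) and (18),
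$$\lambda:=E\langle\zeta,\theta\rangle=\sum_{j\in\mathcal A}\sum_{l\le b_j'}\sqrt{n_j}\theta_l\,\psi(\sqrt{n_j}\theta_l)\ge\frac{\beta tM'}2\ge\frac{\beta C}{128},$$
and $\operatorname{Var}\langle\zeta,\theta\rangle\le2\lambda$. Also, $E\zeta_l$ has the sign of $\theta_l$, and $|E\zeta_l|\le N|\theta_l|$. Therefore $E|\zeta|^2\le M'+N\lambda$.

For large $C$, the Chebyshev and Markov inequalities show that, with probability at least $1-2\varepsilon$,
$$\langle\zeta,\theta\rangle\ge\lambda/2\quad\text{and}\quad|\zeta|^2\le(M'+N\lambda)/\varepsilon.$$
On this event $\langle v,f\rangle>0$, and for large $C$,
$$N_{\mathcal B}\langle v,f\rangle^2\ge\frac\varepsilon8\min\Big\{\frac{N_{\mathcal B}\lambda^2}{M'},\frac{N_{\mathcal B}\lambda}N\Big\}\ge\frac\varepsilon8\min\Big\{\frac{\beta^2C^2}{128},\frac{\beta C}{2048}\Big\}\ge\frac{16}\varepsilon.\tag{19}$$

**Second stage.** Machine $j\in\mathcal B$ sends $\sigma_j=\operatorname{sign}\langle v,X_j\rangle$. Reject when
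$$T=\sum_{j\in\mathcal B}\sqrt{n_j/N_{\mathcal B}}\,\sigma_j\ge\varepsilon^{-1/2}.$$
Given the first stage, $T$ has variance at most $1$, and its null mean is $0$.

Put $\gamma=4/\sqrt{\varepsilon N_{\mathcal B}}$. Since $N_{\mathcal B}\ge\sqrt Kn_{\max}/32$, we have $\gamma^2n_{\max}\le1$ for large $K$. On the event above, $\langle v,f\rangle\ge\gamma$ by (19). So (13) shows that the conditional mean of $T$ is at least $\gamma\sqrt{N_{\mathcal B}}/2=2\varepsilon^{-1/2}$.

By Chebyshev's inequality, each conditional error is at most $\varepsilon$. The risk is at most $5\varepsilon=\alpha$. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Here all constants are absolute, $N=n$, and $V=V_{\rm int}=n^2(d/m+b)$. It suffices to prove the lower bound for $\mathsf{BB}$ and the upper bound for $\mathsf{Sim}_\infty$.

### 4.1 Lower bound

We may assume $B\le d$. Indeed, by sufficiency, any protocol can be simulated by one machine that holds the overall mean and sends one bit. The case $m=B=1$ then gives $n\rho^2\gtrsim\sqrt{d\Lambda}+\Lambda$, which is the claim for $B>d$.

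Fix a protocol with risk at most $\alpha$. Put
$$a(f)=P_f(\phi=0)>0,\qquad h=-\log a,\qquad Q_f=P_f(\,\cdot\mid\phi=0).$$
Then $h(0)\le\log(4/3)<\Lambda/2$, and $h(f)\ge\Lambda$ for $|f|\ge\rho$. We claim that
$$E_{Q_f}\sum_j\ell_j\le\Gamma(h(f)),\qquad\text{where }\ \Gamma(x)=2mb+2x+2\sqrt{mdx}.\tag{20}$$

Let $\pi(Y)$ be the probability of the observed board given $U$. The conditional density of $Z=(Z_j)_j$ with respect to Gaussian measure is at most $1/\pi(Y)$. So $\sum_j\mathrm{kl}_j\le\log(1/\pi(Y))$. Each seed has at most $2^{mb}$ boards, so Jensen's inequality gives
$$E_{Q_f}\sum_j\mathrm{kl}_j\le\log E_{Q_f}\frac1{\pi(Y)}\le mb+h(f).$$
Next, $E_fe^{x(md-|Z|^2)}\le e^{mdx^2}$ for $x>0$. Jensen's inequality then gives
$$E_{Q_f}(md-|Z|^2)\le\inf_{x>0}\frac{h(f)+mdx^2}x=2\sqrt{md\,h(f)}.$$
Together with (4), these two bounds prove (20).

**Case $\Lambda\ge md$.** The two-point Bretagnolle–Huber bound gives $\alpha\ge\frac12e^{-n\rho^2/2}$. Hence $n\rho^2\ge\Lambda$, which suffices.

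**Case $b\le\Lambda\le md$.** By (1), (4) and (20), the Laplacian of $h$ satisfies
$$\Delta h=nd-\operatorname{tr}\operatorname{Cov}_{Q_f}(S)\le\frac nmE_{Q_f}\sum_j(d-\operatorname{tr}\Sigma_j)\le\frac nm\Gamma(h).$$
Lemma 3 with $\gamma=\Lambda/2$ gives a point where $h\le\Lambda$ and $\Delta h\ge d\Lambda/\rho^2$. Therefore
$$n\rho^2\ge\frac{md\Lambda}{\Gamma(\Lambda)}\gtrsim\min\Big\{\frac{d\Lambda}b,\sqrt{md\Lambda}\Big\},$$
as required.

**Case $\Lambda\le b$.** We must show $\rho^2\gtrsim d\sqrt{\Lambda/V}$. Theorem 1 gives this for $\Lambda\le4$, so assume $\Lambda>4$.

Let $f\sim N(0,tI)$, and put $H(t)=-\log E\,a(f)$. Let $Q$ be the joint law of $(f,X,Y)$ conditioned on $\phi=0$. With $W=|S|^2-nd$, differentiating (1) gives
$$\Delta a=E_f[(1-\phi)W],\qquad\Delta^2a=E_f[(1-\phi)(W^2-4nW-2n^2d)].$$
The heat equation now yields $H'=-\frac12E_QW$ and
$$H''+2nH'=\tfrac14\big(2n^2d-\operatorname{Var}_QW\big).$$

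We have $\operatorname{Var}_QW\ge E_Q\operatorname{Var}(W\mid f,Y)$, and we bound the right side by (7) and (20). The function $\Gamma$ is concave and increasing, and $E_Qh(f)\le\log E_Q[1/a(f)]=H$. Hence
$$H''+2nH'\le\frac D2+\frac{n^2}m\Gamma(H).\tag{21}$$

As long as $H\le b$, we have $\Gamma(H)\le5mb+d$, so the right side of (21) is at most $5V$. By (2), (8) and $a(0)\ge3/4$, we also have $|H'(0)|\le\sqrt V$. Multiplying (21) by $e^{2nt}$ and integrating gives $H'(t)\le\sqrt V+5Vt$. Therefore
$$H(t)\le1+3Vt^2\tag{22}$$
up to the first time at which $H=\Lambda/2$.

Take $t_0=25\rho^2/d$. At time $t_0$,
$$P(|f|<\rho)=P(\chi^2_d<d/25)\le(e/25)^{d/2}\le e^{-d}\le\alpha.$$
So $H(t_0)\ge\Lambda-\log2\ge\Lambda/2$, and that first time is at most $t_0$. By (22), $\Lambda/2\le1+3Vt_0^2$. Thus $t_0\ge\sqrt{\Lambda/(12V)}$, as required. ∎

### 4.2 Upper bound

It suffices to make each error at most $e^{-2\Lambda}\le\alpha/2$.

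**First term of the minimum.** Suppose $\Lambda\le c_0^2m/4$. Sum the bits of Lemma 5, and put $x=n\rho^2/(m\sqrt d)$. By (11) and Hoeffding's inequality, a suitable threshold has both errors at most $\exp(-c_0^2m(x\wedge1)^2/2)$. So $n\rho^2\ge C\sqrt{md\Lambda}$ suffices.

Suppose instead that $\Lambda>c_0^2m/4$, and put $z=C'\Lambda/m$. We use the bounds [11, Lemma 8.1]
$$P(\chi^2_d\ge d+2\sqrt{dz}+2z)\le e^{-z},\qquad P\big(\chi_d^2(\lambda)\le d+\lambda-2\sqrt{(d+2\lambda)z}\big)\le e^{-z},$$
where $\lambda$ is the noncentrality. They show that each machine can test with both errors at most $e^{-z}$ once $n\rho^2/m\ge C(\sqrt{dz}+z)$. A majority vote then errs with probability at most $2^me^{-zm/2}$, which is at most $e^{-2\Lambda}$ for large $C'$. So $n\rho^2\gtrsim\sqrt{md\Lambda}+\Lambda$ suffices.

**Second term.** Let $q_1=b\wedge\lceil\Lambda\rceil$ and $q_2=\lceil\Lambda/b\rceil$, so that $q_1q_2\ge\Lambda$. If $m<q_2$, the first term is at most twice the second, and we are done.

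Otherwise form $q_2$ disjoint groups of $\lfloor m/q_2\rfloor$ machines. Each group has total sample size $n'\ge n/(2q_2)$. It applies its own shared Haar rotation and forms $q_1$ blocks of $d'=\lfloor d/q_1\rfloor$ coordinates. On each block it runs an independent copy of the $\mathsf{Sim}_\infty$ test of Theorem 1, with $b'=\lfloor b/q_1\rfloor$ bits per machine and a small constant risk $\eta$. The group rejects if at least $q_1/6$ block tests reject.

Let $|f|\ge\rho$, and apply Lemma 6(a) with $p$ uniform on the $q_1d'$ coordinates in use. With probability at least $1-\eta^{q_1}$, at least half of these coordinates of the rotated signal have square at least $c_\eta\rho^2/d$. Then at least a third of the blocks have squared signal norm at least $c_\eta\rho^2d'/(4d)$. This exceeds the detection threshold $C_\eta d'/(n'\sqrt{b'})$ once
$$n\rho^2\ge C\,d\,q_2\sqrt{q_1/b}.$$
The right side is of order $d\sqrt{\Lambda/b}+d\Lambda/b$.

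Given the rotation, the block tests are independent. So each error probability of a group is at most $\eta^{q_1}+2^{q_1}\eta^{q_1/6}$, which is at most $e^{-6q_1}$ for small $\eta$. The majority vote of the groups errs with probability at most $2^{q_2}e^{-3q_1q_2}\le e^{-2\Lambda}$. ∎
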